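\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\ent}{Ent}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathsf e}

\begin{document}
\title[A speed limit for infinite swapping]{A logarithmic speed limit for infinite swapping and tempering on spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a fixed energy landscape, the infinite swapping algorithm (isa) lowers the effective barriers at low temperature. We show that this gain does not survive in large disordered systems, and that no other way of steering the temperature restores it. We study the Edwards--Anderson spin glass with $n$ spins in any dimension $d\ge2$. An algorithm may run many replicas of a local dynamics from random starts, and may choose their temperatures by any adaptive rule. We prove that its excess energy per spin at time $t$ is at least $c(\log t)^{-2}$, the bound that Huse and Fisher predicted for slow cooling. Finding a ground state takes time $e^{c\sqrt n}$, and sampling at inverse temperature $\beta$ takes time $e^{c\min(\beta,\sqrt n)}$. For bounded couplings we prove logarithmic and stretched exponential upper bounds in every dimension. On strips all exponents match, and the isa with two temperatures attains the optimal one for sampling.
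\end{abstract}
\maketitle

\section{Introduction}

Local Monte Carlo dynamics are slow at low temperature, because the time needed to cross an energy barrier grows exponentially in the inverse temperature. The standard remedies all let the temperature move. Simulated annealing lowers it gradually \cite{KGV}, and simulated tempering makes it a random variable \cite{MP}. Replica exchange, or parallel tempering, lets several copies of the system trade temperatures \cite{SW,HN}. The infinite swapping algorithm (isa) of \cite{DLPD} is the limit of replica exchange as the trades become infinitely frequent.

For a fixed landscape, the benefit is by now well documented. Menz, Schlichting, Tang and Wu \cite{MSTW} proved an Eyring--Kramers formula for the isa at temperatures $\tau_1<\tau_2$. It shows that the Arrhenius factor $e^{E_*/\tau_1}$ of the critical depth $E_*$ is replaced by $e^{E_*/\tau_2}$. With more temperatures, parallel tempering has a relaxation time polynomial in $1/\tau_1$ \cite{Son,Rud}. The annealing schedule in \cite{MSTW} is still logarithmic, and that paper names as a goal the search for the process that allows the fastest cooling.

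These estimates are not in general uniform in the size of the system, whereas the algorithms were designed for large systems. Replica exchange was introduced for spin glasses, and it remains one of the main tools for sampling them and for finding their ground states \cite{WMK}. So one would like to know whether enough temperatures, well placed and swapped fast enough, can overcome logarithmic cooling on a spin glass.

For plain cooling, the expected answer dates from 1986. Simulations \cite{GSL} suggested that the excess energy per spin decays only logarithmically in the cooling time $t$. Huse and Fisher \cite{HF} argued that it behaves like $(\log t)^{-\zeta}$ with $\zeta\le2$. Their heuristic rests on \emph{two-level systems}, which are small clusters with two states of nearly equal energy separated by a barrier. These freeze at a temperature $\tau\approx1/\log t$. A fraction of order $\tau$ of them is then left in the upper state, each at a cost of order $\tau$. The argument does not apply to replica exchange, where a configuration can be reheated many times and its temperature depends on its energy.

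In this article we prove the bound of Huse and Fisher for the Edwards--Anderson model, and we prove it for every rule for choosing the temperature (Theorem~\ref{thm:main}). The rule may be random, may couple many replicas, and may use the current configurations and full knowledge of the couplings. The local moves may flip clusters of any bounded size. The bound holds from the usual random start, for typical disorder, and up to times $e^{c\sqrt n}$, where $n$ is the number of spins. For sampling, it follows that an Arrhenius law in the \emph{target} temperature persists down to temperature $n^{-1/2}$, whatever the other temperatures are (Theorem~\ref{thm:arr}). The results include planar lattices, where ground states can be computed in polynomial time by other means \cite{Bar}. Theorem~\ref{thm:upper} gives upper bounds, and shows that none of the exponents can be improved on strips.

Earlier lower bounds for tempering are of two kinds. Conductance arguments show slow mixing from a worst-case start for mean-field Potts models and for some Gaussian mixtures \cite{BR,WSH}. Bounds from a natural start are known for planted cliques \cite{CMZ} and for specially constructed instances of matching and independent set \cite{SH,CMRW}. The closest to ours in spirit is \cite{CMRW}, which allows adaptive temperatures on some of its instances. For spin glasses, Glauber dynamics is known to mix slowly from a worst-case start in the Sherrington--Kirkpatrick model \cite{Sel}, and for particular arrangements of frustration in the plane \cite{GR}. Machta \cite{Mac} observed in a double-well model that nearly degenerate wells slow down replica exchange. We know of no earlier superpolynomial lower bound for annealing or replica exchange on the Edwards--Anderson model with typical couplings.

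The proof has two ingredients. The first is a family of two-level systems that occur in typical disorder and cannot be steered by any temperature rule. We build them from couplings of rapidly increasing strength, as in the highly disordered model of \cite{NS}. Their barrier is crossed by a single uphill move, after which even an immediate quench can lead to either state. The second ingredient deals with the fact that different barriers freeze at different temperatures. One might hope to set the two-level systems correctly one after another, starting from the highest barrier. A product Lyapunov function, as in classical drift analysis \cite{Haj}, controls only systems whose barriers nearly agree, and gives the time $e^{cn^{1/3}}$. To reach $e^{c\sqrt n}$ we construct a sum of such products that has the right drift at all temperatures at once (Lemma~\ref{lem:many}).

Several questions remain open. On cubes our upper and lower exponents differ. At a fixed temperature our lower bound does not grow with $n$, and the constants are far too small to describe simulations of present size. We do not treat $\pm1$ couplings, updates in a fixed order, clusters of unbounded size, or methods that duplicate replicas. For the diffusions of \cite{MSTW} we obtain only a bound on the spectral gap (Proposition~\ref{prop:diff}).

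\medskip
\noindent{\bf Organization of the paper:} Section~\ref{s2} describes the model and the class of algorithms, states the results, and draws the consequences for sampling and annealing. Section~\ref{s3} contains the proofs.

\section{Setting, main results and applications}\label{s2}

We first fix the model and place the isa in a general class of algorithms. We then state the lower bounds, discuss their optimality and turn to the applications.

\subsection{The landscape and the assumption on the disorder}
Fix $d\ge2$, $1\le k\le d$ and $w\ge3$, and let
\[
\Lambda=\{1,\dots,L\}^k\times\{1,\dots,w\}^{d-k},\qquad n=|\Lambda|,
\]
with nearest-neighbor edges. The main case is the cube, $k=d$. The case $k=1$ is a strip. For $\sigma\in\{\pm1\}^\Lambda$, the energy, the excess energy per spin and the Gibbs measure are
\[
H(\sigma)=-\sum_{e=\{x,y\}}J_e\,\sigma_x\sigma_y,\qquad \ee(\sigma)=\frac{H(\sigma)-\min H}{n},\qquad \nu_\beta(\sigma)\propto e^{-\beta H(\sigma)}.
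\]

\begin{assump}\label{ass}
The couplings $J_e$ are independent, with a common bounded density $g$ that satisfies $\inf_{[-1,1]}g>0$.
\end{assump}

This includes Gaussian and uniform couplings, and it is in force throughout. We write $\mathbf P,\mathbf E$ for the disorder, and $\mathbb P,\mathbb E$ for the algorithm given the disorder.

\subsection{The isa as a temperature-controlled chain}
Fix an integer $R\ge1$. A \emph{move} is a connected set $A\subset\Lambda$ with $1\le|A|\le R$, and $\cM$ is the set of moves. Let $\sigma^A$ be $\sigma$ with the spins in $A$ flipped, and let $\Delta_A=H(\sigma^A)-H(\sigma)$. The dynamics at inverse temperature $\beta$ has the generator
\[
\cL_\beta f(\sigma)=\sum_{A\in\cM}\gamma(\beta\Delta_A)\bigl(f(\sigma^A)-f(\sigma)\bigr),
\]
where $\gamma(z)=\min(1,e^{-z})$ (Metropolis) or $\gamma(z)=(1+e^z)^{-1}$ (Glauber). It is reversible for $\nu_\beta$, and one unit of time is one sweep. We write $\cL_\infty$ for the limit as $\beta\to\infty$. Both choices of $\gamma$ satisfy
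\begin{equation}\label{e:gamma}
\gamma(z)\ge\tfrac12e^{-\max(z,0)},\qquad |\gamma(z)-\one_{z<0}|\le e^{-|z|}.
\end{equation}
Constants $c,C>0$ depend only on $d,w,R$ and $g$, unless stated otherwise.

\begin{definition}[Temperature-controlled chain]\label{def:chain}
A c\`adl\`ag adapted process $(\sigma_t)_{t\ge0}$ in $\{\pm1\}^\Lambda$ is a \emph{temperature-controlled chain} if $\sigma_0$ is uniformly distributed and there is a progressively measurable process $(\theta_t)$ of probability measures on $[0,\infty]$ such that
\[
f(\sigma_t)-\int_0^t\!\int\cL_\beta f(\sigma_s)\,\theta_s(d\beta)\,ds
\]
is a martingale for every $f$. A \emph{tempering algorithm with $K$ replicas} is a family of $K$ such chains on a common filtered probability space.
\end{definition}

The control $\theta_t$ may depend on the couplings, on the past of all replicas and on extra randomness. Simulated annealing with any schedule is an example, and so is simulated tempering with any weights. Parallel tempering is an example once swaps are viewed as exchanges of temperatures. This holds for any swap rule, reversible or not, and for ladders that are adapted during the run. A restart counts as one more replica.

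The isa with inverse temperatures $\beta_1\ge\dots\ge\beta_K$ is also an example. For a permutation $\varsigma$ of $\{1,\dots,K\}$, let
\[
\pi^\varsigma=\bigotimes_{j=1}^K\nu_{\beta_{\varsigma(j)}},\qquad \mu=\frac1{K!}\sum_\varsigma\pi^\varsigma,\qquad p_\varsigma=\frac{\pi^\varsigma}{K!\,\mu}.
\]
Replica $j$ uses the control $\theta^j_t=\sum_\varsigma p_\varsigma(\sigma^1_t,\dots,\sigma^K_t)\,\delta_{\beta_{\varsigma(j)}}$. The resulting process is reversible for $\mu$, with Dirichlet form
\begin{equation}\label{e:dir}
\cE_\mu=\frac1{K!}\sum_\varsigma\cE_{\pi^\varsigma},
\end{equation}
where $\cE_{\pi^\varsigma}$ is the Dirichlet form of independent replicas at the temperatures assigned by $\varsigma$. The spectral gap $\rho$ is the best constant in $\rho\var_\mu(F)\le\cE_\mu(F)$.

\subsection{The logarithmic law and the Arrhenius law}
We can now state the main results.

\begin{theorem}[Logarithmic law]\label{thm:main}
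There is $c\in(0,1)$ such that, for $n$ large, the following holds with $\mathbf P$-probability at least $1-e^{-c\sqrt n}$. For every temperature-controlled chain and every $2\le t\le e^{c\sqrt n}$,
\[
\mathbb P\Bigl(\min_{s\le t}\ee(\sigma_s)\le\frac{c}{(\log t)^2}\Bigr)\le\exp\Bigl(-\frac{cn}{\log t}\Bigr).
\]
\end{theorem}

\begin{theorem}[Arrhenius law]\label{thm:arr}
The constant $c$ and the event in Theorem~\ref{thm:main} can be chosen so that the following also holds. For every $\beta\ge1/c$ there is a set $G$ of configurations with $\nu_\beta(G)\ge1-e^{-c\sqrt n}$, such that every temperature-controlled chain satisfies
\[
\mathbb P\bigl(\sigma_s\in G\text{ for some }s\le e^{c\min(\beta,\sqrt n)}\bigr)\le e^{-c\sqrt n}.
\]
\end{theorem}

For an algorithm with $K$ replicas, a union bound multiplies these probabilities by $K$.

\begin{remark}
The dynamics enters the proofs only through the pointwise inequality \eqref{e:drift}. Both theorems therefore hold as well in discrete time, where each step chooses a temperature and then proposes a uniformly random move. Time $t$ then means $t|\cM|$ steps.
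\end{remark}

\begin{remark}
A theorem that allows arbitrary control has to exclude the duplication of replicas. Otherwise a controller who knows a ground state could copy a replica, run the copy at $\beta=0$ for one flip, and keep it only if it has come closer. This reaches the ground state in polynomial time.
\end{remark}

\subsection{Upper bounds and optimality on strips}
The next result shows that the decay is indeed logarithmic, and that the time to reach a ground state is indeed stretched exponential.

\begin{theorem}[Upper bounds]\label{thm:upper}
Assume in addition that $g$ has bounded support. Let $\beta_*=n^{1/(2k)}$.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item For $2\le t\le e^{\sqrt n}$, the chain at the constant inverse temperature $c(\log t)^{1/(2k-1)}$ satisfies
\[
\mathbf E\,\mathbb E\,\frac1t\int_0^t\ee(\sigma_s)\,ds\le C(\log t)^{-2/(2k-1)}.
\]
\item For every $\varepsilon>0$ there is $C_\varepsilon$ such that the following holds with $\mathbf P$-probability at least $1-\varepsilon$. The chain at the constant inverse temperature $\beta_*$ reaches a ground state in expected time at most $\exp(C_\varepsilon n^{1-1/(2k)})$. Moreover, for every $\beta>0$, the isa with $\beta_1=\beta$ and $\beta_2=\min(\beta,\beta_*)$ satisfies
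\[
\frac1\rho\le Cn\exp\Bigl(C_\varepsilon\min\bigl(\beta n^{1-1/k},\,n^{1-1/(2k)}\bigr)\Bigr).
\]
\end{enumerate}
\end{theorem}

On a cube with bounded couplings, the best exponent $\zeta$ that tempering can achieve thus lies between $2/(2d-1)$ and $2$. On a strip the bounds match. The best excess energy is of order $(\log t)^{-2}$, and the best time to find a ground state is $e^{\Theta(\sqrt n)}$. Both are attained at a constant temperature. Since $\log(1/\min\mu)\le Cn\beta$ for $\beta\ge1$, the isa mixes in time $Cn\beta/\rho$. Hence the best sampling time on a strip is $e^{\Theta(\min(\beta,\sqrt n))}$ for $\log n\le\beta\le e^{\sqrt n}$, and two temperatures suffice to attain it.

\subsection{Other landscapes}
A stretched exponential bound needs no lattice structure. The next statement covers, for example, spin glasses on random regular graphs.

\begin{proposition}\label{prop:graph}
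Let $R=1$, and replace $\Lambda$ by any connected graph with $n$ vertices and degrees at most $\mathsf d$. Put $n_{\mathsf d}=n^{1/(2\mathsf d-1)}$. There is $c=c(\mathsf d,g)>0$ such that, for $n$ large and with $\mathbf P$-probability at least $1-e^{-cn_{\mathsf d}}$, every temperature-controlled chain has probability at most $e^{-cn_{\mathsf d}}$ of visiting a ground state before time $e^{cn_{\mathsf d}}$.
\end{proposition}

The same scales appear for the diffusions of \cite{MSTW}, even without interaction. Let
\[
W_h(y)=(y^2-1)^2-hy,\qquad U(x)=\sum_{i=1}^nW_{i/n}(x_i),\qquad \nu^\tau\propto e^{-U/\tau}\quad\text{on }\mathbb R^n.
\]
Define $\mu$, $\cE_\mu$ and $\rho$ as in \eqref{e:dir}, using the measures $\nu^{\tau_j}$ and the Langevin forms $\tau_j\int|\nabla f|^2d\nu^{\tau_j}$.

\begin{proposition}\label{prop:diff}
There are absolute constants $c,C,\tau_0>0$ such that, for any temperatures $1/n\le\tau_1\le\dots\le\tau_K\le1$ with $\tau_1\le\tau_0$,
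\[
\rho\le CK\exp\bigl(-c\min(1/\tau_1,\sqrt n)\bigr).
\]
\end{proposition}

So the replacement of $\tau_1$ by $\tau_2$ in the Eyring--Kramers formula is not uniform in the dimension, and further temperatures do not repair this.

\subsection{Application to sampling}
The isa estimates $\nu_{\beta_1}$ by a weighted empirical measure of its replicas. Any such measure is supported on the states that were visited, so Theorem~\ref{thm:arr} gives the following.

\begin{corollary}
On the event of Theorem~\ref{thm:main}, let $\beta\ge1/c$ and $t\le e^{c\min(\beta,\sqrt n)}$. Let $\eta_t$ be any probability measure supported on the states visited up to time $t$ by a tempering algorithm with $K$ replicas. With probability at least $1-Ke^{-c\sqrt n}$,
\[
\|\eta_t-\nu_\beta\|_{\rm TV}\ge1-e^{-c\sqrt n}.
\]
\end{corollary}

In particular, no tempering algorithm samples $\nu_\beta$ with polynomial work when $\beta/\log n\to\infty$.

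\subsection{Application to simulated annealing}
Taking $\log t=c\,\varepsilon^{-1/2}$ in Theorem~\ref{thm:main} gives the following.

\begin{corollary}
On the event of Theorem~\ref{thm:main}, let $1/n\le\varepsilon\le c^2$. A tempering algorithm with at most $e^{\sqrt n/2}$ replicas has probability at most $e^{-\sqrt n/2}$ of visiting a configuration with $\ee\le\varepsilon$ before time $\exp(c\,\varepsilon^{-1/2})$. In particular, it has probability at most $e^{-\sqrt n/2}$ of finding a ground state before time $e^{c\sqrt n}$.
\end{corollary}

This settles the question of the fastest cooling for tempering on this model. The nominal temperature may be lowered as fast as one likes, but the energy follows at most logarithmically.

\section{Proofs}\label{s3}

\subsection{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:arr}}
We begin by constructing the two-level systems. Let
\[
Q=\{0,\dots,R+2\}\times\{0,1,2\}^{d-1},\qquad P=\{1,\dots,R+1\}\times\{1\}^{d-1},\qquad S=Q\setminus P.
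\]
The \emph{shell} $S$ is connected, has more than $R$ vertices, and separates the path $P$ from the outside of $Q$. Let $u=(1,\dots,1)$ and $V=P\setminus\{u\}$. The edge $e_*$ between $u$ and $V$ is the \emph{hinge}. Note that $\{u\}$ and $V$ are moves, while $P$ is not.

Fix a spanning tree of $S$. Its edges and the edges of the path $V$ are called \emph{strong}. Root these two trees, and list the strong edges as $e_1,e_2,\dots$ in order of nonincreasing depth. Then each $e_j$ has an endpoint, its \emph{child}, at which all other strong edges have smaller index.

For $n$ large, we can place at least $cn$ translates of $Q$ in $\Lambda$ at mutual distance greater than $2R+1$. We call them \emph{cores}, and we use the above notation in each of them. Let $\mathcal N(Q)$ be the set of edges of $\Lambda$ with an endpoint within distance $R$ of the core $Q$. These sets are disjoint, and their sizes are bounded by some $n_*=n_*(d,R)$. No move meets two cores. Fix $a>0$ so small that $\Theta:=12an_*$ satisfies $2\cdot4^{n_*}\Theta\le1$.

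\begin{definition}[Cell]\label{def:cell}
Let $m\ge2$ be an integer. A core $Q$ is an \emph{$m$-cell} if the following hold.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item $J_{e_j}\in[4^j\Theta,\,2\cdot4^j\Theta]$ for each strong edge $e_j$. Every edge of $\mathcal N(Q)$ that is not strong and does not touch $P$ has $|J_e|\le a$.
\item The couplings between $u$ and $S$ are negative, with sum $-I_u\ge-a$. The couplings between $V$ and $S$ are positive, with sum $I_V\le a$.
\item The \emph{splitting} $h:=2(I_V-I_u)$ lies in $[a/m,2a/m]$. The \emph{barrier} $E:=2(J_{e_*}-I_V)$ lies in $(8a,9a]$.
\end{enumerate}
A cell is \emph{aligned} in the configuration $\sigma$ if $\sigma$ is constant on $Q$.
\end{definition}

The proof rests on three lemmas. The first describes a single cell, for an arbitrary configuration outside it.

\begin{lemma}[One cell]\label{lem:one}
There are constants $C_0,C_1>0$ and $\delta\in(0,1/5]$ such that the following holds for every $m\ge2$ and every $m$-cell $Q$.
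\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item If $Q$ is not aligned, then $H$ can be lowered by at least $a/m$ by changing spins in $Q$ only.
\item There is a function $\phi$ of $\sigma|_Q$ with values in $[1/2,2]$, which equals $1$ when $Q$ is aligned and has mean at most $4/5$ under the uniform measure. For every $E'$ with $|E'-E|\le a/m$, it satisfies
\begin{align}
\cL_\beta\phi&\le C_0\,e^{-\beta E'}\bigl(\log(1/\phi)-2\delta\bigr)\phi&&\text{for }\beta\le m/a,\label{e:hot}\\
\cL_\beta\phi&\le C_1e^{-8m}\phi&&\text{for }\beta\ge m/a.\label{e:cold}
\end{align}
\end{enumerate}
\end{lemma}

The second lemma combines many cells whose barriers are spread evenly.

\begin{lemma}[Many cells]\label{lem:many}
Given $C_0,C_1>0$ and $\delta\in(0,1/5]$, there are integers $m_0\ge2$ and $\ell_0\ge10/\delta$ with the following property. Let $m\ge m_0$ and $N\ge\ell_0m$. Let $\phi_1,\dots,\phi_N$ be functions with values in $[1/2,2]$ and uniform mean at most $4/5$. Assume that they depend on disjoint sets of spins, and that no move meets two of these sets. Assume also that $\phi_i$ satisfies \eqref{e:hot} and \eqref{e:cold} with
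\[
E'=E_i:=8a+ai/N.
\]
Then every temperature-controlled chain satisfies
\[
\mathbb P\Bigl(\max_{s\le e^m}\prod_{i=1}^N\phi_i(\sigma_s)\ge2^{-\delta N/2}\Bigr)\le e^{-\delta N/3}.
\]
\end{lemma}

These two lemmas are proved in Sections~\ref{s:one} and~\ref{s:many}. The third lemma says that typical disorder supplies enough cells.

\begin{lemma}[Supply of cells]\label{lem:supply}
There are $c_1,c_2>0$ such that, for $n$ large and with $\mathbf P$-probability at least $1-e^{-c\sqrt n}$, the following holds for all integers $2\le m\le c_2\sqrt n$. Put $\ell=\lfloor c_1n/m^2\rfloor$ and $N=m\ell$. Then $\ell\ge\ell_0$, and one can assign distinct $m$-cells to all but at most $\delta N/4$ of the indices $i\le N$, in such a way that the cell assigned to $i$ has a barrier within $a/m$ of $E_i$.
\end{lemma}

\begin{proof}
Divide $(8a,9a]$ into $m$ half-open bins of length $a/m$. Each bin contains $\ell$ of the points $E_i$.

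We claim that a given core is an $m$-cell with barrier in a given bin with probability at least $c/m^2$. With probability at least $c$, the following all hold: condition (i) of Definition~\ref{def:cell} is met; the couplings between $u$ and $S$ are negative, with $I_u\in[a/4,a/2]$; and all but one specified coupling between $V$ and $S$ are positive, with sum at most $a/4$. It then suffices that the remaining coupling between $V$ and $S$, and after it $J_{e_*}$, each fall into a certain subinterval of $(0,1]$ of length $a/(2m)$. The claim follows from Assumption~\ref{ass}.

Choose $c_1$ so that the expected number of cells in each bin is at least $8\ell$. Then choose $c_2$ so that $\ell\ge\ell_0$. Let $j=\lceil\delta m/4\rceil$. The number of cells in $j$ given bins is a sum of independent indicators with mean at least $8j\ell$. By Chernoff's bound, it is less than $j\ell$ with probability at most $e^{-j\ell}\le e^{-\delta N/4}$. So the probability that $j$ or more bins contain fewer than $\ell$ cells is at most $2^me^{-\delta N/4}\le e^{-\delta N/8}$. Outside this event the assignment can be made bin by bin. Finally,
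\begin{equation}\label{e:N}
N\ge\frac{c_1n}{2m}\ge c\sqrt n,
\end{equation}
so we may take a union bound over $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the event of Lemma~\ref{lem:supply}. Given $t\ge2$, let $m=\max(m_0,\lceil\log t\rceil)$, so that $m\le C\log t$. If $t\le e^{c\sqrt n}$ with $c$ small, then $m\le c_2\sqrt n$.

If a cell is assigned to $i$, let $\phi_i$ be its function from Lemma~\ref{lem:one}. Otherwise let $\phi_i\equiv1/2$. This constant satisfies \eqref{e:hot} and \eqref{e:cold}, because $2\delta\le\log2$. Define
\[
G=\{\sigma:\text{at most $\delta N/4$ of the assigned cells are not aligned}\}.
\]
On $G$, at most $\delta N/2$ of the $\phi_i$ differ from $1$, so $\prod_i\phi_i\ge2^{-\delta N/2}$. By Lemma~\ref{lem:many},
\begin{equation}\label{e:G}
\mathbb P(\sigma_s\in G\text{ for some }s\le t)\le e^{-\delta N/3}.
\end{equation}
No edge joins two cores, so the energy gains in Lemma~\ref{lem:one}(i) add up. Hence, for $\sigma\notin G$,
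\[
\ee(\sigma)>\frac1n\cdot\frac am\cdot\frac{\delta N}4\ge\frac{a\delta c_1}{8m^2}.
\]
The theorem follows from this bound, \eqref{e:N}, \eqref{e:G} and $m\le C\log t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arr}]
Take $t=e^{c\min(\beta,\sqrt n)}$, and let $m$ and $G$ be as above. In view of \eqref{e:N} and \eqref{e:G}, it remains to bound $\nu_\beta(G^c)$.

Given the spins outside the assigned cells, these cells are independent under $\nu_\beta$. By Lemma~\ref{lem:one}(i), each one fails to be aligned with conditional probability at most $p=2^{|Q|}e^{-\beta a/m}$. We have $m\le C\log t\le Cc\beta$, where $C$ does not depend on $c$. So $p$ is as small as we wish once $c$ is small. Then $\nu_\beta(G^c)\le2^Np^{\delta N/4}\le e^{-N}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:one}}\label{s:one}
Call a strong edge or the hinge \emph{broken} if its endpoints carry different spins. Rank these edges as $e_*<e_1<e_2<\cdots$.

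\medskip
\noindent\emph{Step 1: energy differences.} Let $A$ be a move that meets $Q$, and let $\partial A$ be its edge boundary. Then $\partial A\subset\mathcal N(Q)$ and
\[
\Delta_A=2\sum_{e=\{x,y\}\in\partial A}J_e\sigma_x\sigma_y.
\]
All edges of $\mathcal N(Q)$ that are not strong have $|J_e|\le6a$.

Suppose that $\partial A$ contains a strong edge, and let $e_j$ be the highest one. Then
\[
J_{e_j}-\sum_{e\in\partial A\setminus\{e_j\}}|J_e|\ge4^j\Theta-\tfrac23\,4^j\Theta-6an_*\ge10a.
\]
Suppose instead that $\partial A$ contains no strong edge. Since $|S|>R$, the set $A$ then misses $S$. As $A$ is connected, it lies in $P$, and therefore $A=\{u\}$ or $A=V$. In both cases the hinge dominates the sum, and
\begin{equation}\label{e:Du}
|\Delta_V|\ge2(J_{e_*}-I_V)=E,\qquad E+h\le|\Delta_{\{u\}}|\le2(J_{e_*}+I_u)\le2E.
\end{equation}
When $Q$ is aligned, $\Delta_{\{u\}}=E+h$.

We conclude that $|\Delta_A|\ge E$ for every move that meets $Q$. Moreover, $\Delta_A<0$ if and only if the highest ranked edge in $\partial A$ is broken.

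\medskip
\noindent\emph{Step 2: the dynamics at zero temperature.} By Step 1, $\cL_\infty$ induces a Markov chain on $\sigma|_Q$ whose rates depend neither on the outside spins nor on the couplings. They depend only on the position of $Q$ relative to the boundary of $\Lambda$, so only boundedly many such chains occur. Each jump decreases the set of broken edges in lexicographic order, so the chain is eventually absorbed.

If a strong edge is broken, then flipping its child is a downhill move. If the hinge is broken, then flipping $u$ and flipping $V$ are both downhill moves. The absorbing states are therefore those without broken edges. They are the aligned states and the \emph{trapped} states, in which $\sigma$ is constant on $S$ and has the opposite sign on $P$. In a trapped state, flipping $P$ lowers $H$ by $h$. In a non-absorbing state, a single flip lowers $H$ by at least $E\ge h$. This proves (i).

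Let $\omega(\sigma)$ be the probability of absorption in a trapped state, and let $D(\sigma)$ be the expected absorption time. Then
\[
\cL_\infty\omega=0,\qquad \cL_\infty D=-\one_{\{\text{not absorbing}\}}.
\]
There are constants $D_0$ and $\omega_0>0$ such that $D\le D_0$, and $\omega\ge\omega_0$ wherever $\omega>0$.

Flipping $P$ preserves the set of broken edges, and it exchanges aligned and trapped states. Hence $\omega(\sigma^P)=1-\omega(\sigma)$, and $\omega$ has uniform mean $1/2$. We also need the implication
\begin{equation}\label{e:escape}
\omega(\sigma)=0\quad\Longrightarrow\quad\omega(\sigma^{\{u\}})\ge\omega_0.
\end{equation}
To see it, repair the strong edges of $\sigma$ by successive downhill flips of children. The same flips are downhill for $\sigma^{\{u\}}$. The two resulting states differ only at $u$, so in one of them the hinge is the only broken edge. From that state, flipping $u$ and flipping $V$ lead to absorbing states of opposite types. Thus $\omega$ cannot vanish at both $\sigma$ and $\sigma^{\{u\}}$.

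\medskip
\noindent\emph{Step 3: positive temperature.} For a small $\kappa\le1/(20D_0)$, to be fixed below, put
\[
\phi=1-\tfrac12\omega+\kappa D.
\]
This function takes values in $[1/2,2]$, equals $1$ in aligned states, and has uniform mean at most $4/5$. In the rest of this step, $c$ and $C$ do not depend on $\kappa$.

Let $r=e^{-\beta E}$. By \eqref{e:gamma} and Step 1, every function $f$ of $\sigma|_Q$ satisfies
\[
|\cL_\beta f-\cL_\infty f|\le Cr\|f\|_\infty.
\]
Since $\cL_\infty\phi\le0$, we get $\cL_\beta\phi\le Cr$ in all states. As $E>8a$, this proves \eqref{e:cold}.

Now let $\beta\le m/a$, and suppose that $\omega(\sigma)=0$. All terms of $\cL_\beta\omega(\sigma)$ are then nonnegative. Keeping only the move $\{u\}$ and using \eqref{e:escape}, we obtain
\[
\cL_\beta\phi\le-\tfrac12\omega_0\,\gamma(\beta\Delta_{\{u\}})-\kappa\one_{\{\text{not absorbing}\}}+C\kappa r.
\]
If $\sigma$ is absorbing, then it is aligned. Since $\beta h\le2$, we have $\gamma(\beta\Delta_{\{u\}})\ge r/(2e^2)$ in this case. If $\sigma$ is not absorbing, then \eqref{e:Du} gives $\gamma(\beta\Delta_{\{u\}})\ge r^2/2$, and we use
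\[
\tfrac14\omega_0r^2+\kappa\ge\sqrt{\omega_0\kappa}\;r.
\]
In both cases $\cL_\beta\phi\le-c\sqrt\kappa\,r$ once $\kappa$ is small. Hence, in all states,
\begin{equation}\label{e:pre}
\cL_\beta\phi\le r\bigl(C\one_{\{\omega>0\}}-c\sqrt\kappa\bigr).
\end{equation}

The ratio of $r$ to $e^{-\beta E'}\phi$ lies in $[1/(2e),2e]$. So \eqref{e:pre} also holds with $e^{-\beta E'}\phi$ in place of $r$, with new constants. Next,
\[
\log(1/\phi)\ge1-\phi\ge\tfrac12\omega_0\one_{\{\omega>0\}}-\kappa D_0.
\]
Combining the two bounds gives
\[
\cL_\beta\phi\le e^{-\beta E'}\bigl(C_0\log(1/\phi)+C_0D_0\kappa-c\sqrt\kappa\bigr)\phi,
\]
where $C_0$ does not depend on $\kappa$. Fix $\kappa$ so small that $C_0D_0\kappa\le c\sqrt\kappa/2$. Then \eqref{e:hot} holds with $\delta=\min\{1/5,\,c\sqrt\kappa/(4C_0)\}$. \qed

\subsection{Proof of Lemma~\ref{lem:many}}\label{s:many}
In this section constants depend only on $C_0,C_1$ and $\delta$. Define
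\[
y_j=e^{-\delta j}\prod_{i=j+1}^N\phi_i\quad(0\le j\le N),\qquad \Phi=\sum_{j=0}^Ny_j.
\]
The term $y_j$ ignores the $j$ lowest barriers, at the price of the factor $e^{-\delta j}$. We claim that, for every $\beta\in[0,\infty]$ and every configuration,
\begin{equation}\label{e:drift}
\cL_\beta\Phi\le\lambda\Phi+b,\qquad\text{where }\lambda=C_1Ne^{-8m},\quad b=CNe^{-\delta N}.
\end{equation}
No move changes two of the $\phi_i$, so
\[
\cL_\beta\Phi=\sum_{j}y_j\sum_{i>j}\frac{\cL_\beta\phi_i}{\phi_i}.
\]
For $\beta\ge m/a$, the claim follows at once from \eqref{e:cold}.

Let $\beta\le m/a$. Put $r_i=e^{-\beta E_i}$ for $0\le i\le N$. This is a geometric sequence with ratio
\[
q=e^{-\beta a/N}\in[e^{-1/\ell_0},1].
\]
Since $\log(1/\phi_i)-\delta=\log y_i-\log y_{i-1}$, inequality \eqref{e:hot} and summation by parts give
\begin{align*}
\frac{\cL_\beta\Phi}{C_0}&\le\sum_{j<N}y_j\sum_{i>j}r_i\bigl(\log y_i-\log y_{i-1}-\delta\bigr)\\
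&=(1-q)\sum_{j<i<N}r_iy_j\log\frac{y_i}{y_j}\;+\;r_N\sum_{j<N}y_j\log\frac{y_N}{y_j}\;-\;\delta\sum_{j<i\le N}r_iy_j\\
&=:T_1+T_2-T_3.
\end{align*}
We estimate the three terms in turn. From $\log z\le\sqrt z$ and $r_i=q^{(i-j)/2}\sqrt{r_ir_j}$ we get
\[
r_iy_j\log\frac{y_i}{y_j}\le\tfrac12\,q^{(i-j)/2}(r_iy_i+r_jy_j).
\]
For $q<1$ we have $(1-q)\sum_{p\ge1}q^{p/2}=\sqrt q\,(1+\sqrt q)\le2$, and for $q=1$ the term $T_1$ vanishes. Therefore
\[
T_1\le2\sum_{j<N}r_jy_j.
\]
From $\log z\le z$ and $r_N\le1$ we get $T_2\le Ny_N=Ne^{-\delta N}$. For $T_3$, let $M=\lceil4/\delta\rceil$ and take $\ell_0\ge2M$, so that $q^M\ge1/2$. For $j\le N-M$ we then have $\delta\sum_{i>j}r_i\ge\delta Mr_j/2\ge2r_j$. Hence
\[
T_3\ge2\sum_{j\le N-M}r_jy_j.
\]
Thus $T_3$ cancels the bound on $T_1$, except for the terms with $j>N-M$. For these, $y_j\le2^Me^{\delta M}e^{-\delta N}$. This proves \eqref{e:drift}.

Inequality \eqref{e:drift} is preserved when we integrate it against $\theta_s(d\beta)$. So, with $t=e^m$, the process
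\[
e^{-\lambda s}\Phi(\sigma_s)+b(t-s),\qquad0\le s\le t,
\]
is a nonnegative supermartingale. At time $0$ the $\phi_i$ are independent, with means at most $4/5\le e^{-\delta}$. Hence $\mathbb E\,\Phi(\sigma_0)\le(N+1)e^{-\delta N}$. Since $\Phi\ge y_0=\prod_i\phi_i$, the maximal inequality bounds the probability in the lemma by
\[
2^{\delta N/2}e^{\lambda t}\bigl((N+1)e^{-\delta N}+bt\bigr).
\]
For $m_0$ large, $\lambda t=C_1Ne^{-7m}\le\delta N/10$. Also $t\le e^{N/\ell_0}\le e^{\delta N/10}$, and $2^{\delta N/2}\le e^{0.35\,\delta N}$. The bound is therefore at most $CNe^{-0.45\,\delta N}$. As $N\ge m_0$, this is at most $e^{-\delta N/3}$ when $m_0$ is large. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}
For a box $B\subset\Lambda$, let $H_B$ be the energy of the edges inside $B$, and put
\[
\widetilde H_B=H_B-\min H_B,\qquad Z_B(\beta)=\sum_{\sigma\in\{\pm1\}^B}e^{-\beta\widetilde H_B(\sigma)}.
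\]
We write $\mathsf S$ for Shannon entropy. The first lemma says that the entropy is at most linear in the temperature.

\begin{lemma}\label{lem:ent}
$\mathbf E\log Z_B(\beta)\le\log2+C|B|/\beta$.
\end{lemma}

\begin{proof}
Under the Gibbs measure of $H_B$ we have $\log Z_B(\beta)\le\mathsf S(\sigma)$. A configuration is determined by one spin and by the products $\sigma_x\sigma_y$ along a spanning tree. Hence
\[
\mathsf S(\sigma)\le\log2+\sum_{\{x,y\}\text{ in the tree}}\mathsf S(\sigma_x\sigma_y).
\]
For $e=\{x,y\}$, the log-odds of $\sigma_x\sigma_y=1$ equal $2\beta J_e+z_e$, where $z_e$ does not depend on $J_e$. Binary entropy is an integrable function of the log-odds. Integrating over $J_e$ first, we get $\mathbf E\,\mathsf S(\sigma_x\sigma_y)\le C\|g\|_\infty/\beta$.
\end{proof}

The second lemma is the classical cut-width bound, see \cite{BKMP}. Let $\nu_B^\xi$ be $\nu_\beta$ conditioned on the spins $\xi$ outside $B$. Let $\cE_B^\xi$ be its Dirichlet form for single flips in $B$.

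\begin{lemma}\label{lem:cut}
If the first $k$ sides of $B$ have length at most $2\ell$, then
\[
\var_{\nu_B^\xi}(f)\le C|B|\,e^{C\beta\ell^{k-1}}\cE^\xi_B(f).
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu_B^\xi$, and order $B$ lexicographically. Each initial segment is joined to the rest of $B$ by at most $C\ell^{k-1}$ edges. Given $\sigma,\sigma'$ and $x\in B$, let $(\zeta,\zeta')$ be the pair obtained by exchanging the spins of $\sigma$ and $\sigma'$ that precede $x$. For fixed $x$ this is a bijection on pairs, and
\[
\nu(\sigma)\nu(\sigma')\le e^{C\beta\ell^{k-1}}\nu(\zeta)\nu(\zeta').
\]
Change $\sigma$ into $\sigma'$ one site at a time, and apply Cauchy--Schwarz. This gives
\[
\var_\nu(f)\le|B|\,e^{C\beta\ell^{k-1}}\sum_{x\in B}\sum_\zeta\nu(\zeta)\bigl(f(\zeta^{\{x\}})-f(\zeta)\bigr)^2.
\]
All flip rates are at least $\frac12e^{-C\beta}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of (i)]
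We use the free energy dissipation argument of \cite{Hol}, see also \cite{LMRRW}. Let $\beta=c(\log t)^{1/(2k-1)}$. Since $\ee\le C$, we may assume that $\beta\ge1$.

Put $\ell=\min(L,\lceil\beta^2\rceil)$. Cut $\Lambda$ along its first $k$ directions into boxes $B$ with sides between $\ell$ and $2\ell$, making no cut if $\ell=L$. There are at most $Cn/\beta$ boxes, and at most $Cn/\beta^2$ edges join different boxes. Therefore
\begin{equation}\label{e:split}
H-\min H\le\sum_B\widetilde H_B+Cn/\beta^2.
\end{equation}

Let $b_B$ be the sum of $|J_e|$ over the edges leaving $B$. We use the Gibbs variational principle twice. Comparing $\nu_B^\xi$ with the point mass at a minimizer of $H_B$ gives
\[
\beta\,\nu_B^\xi(\widetilde H_B)-\mathsf S(\nu_B^\xi)\le2\beta b_B.
\]
The principle for $H_B$ at inverse temperature $\beta/2$ gives
\[
\mathsf S(\nu_B^\xi)\le\tfrac\beta2\,\nu_B^\xi(\widetilde H_B)+\log Z_B(\beta/2).
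\]
Thus $\nu_B^\xi(\widetilde H_B)\le4b_B+\frac2\beta\log Z_B(\beta/2)$ for every $\xi$. By Lemma~\ref{lem:ent},
\begin{equation}\label{e:loc}
\mathbf E\sum_B\max_\xi\nu_B^\xi(\widetilde H_B)\le Cn/\beta^2.
\end{equation}

Let $f_s$ be the density of the law of $\sigma_s$ with respect to $\nu_\beta$, and let $\cE$ be the Dirichlet form of $\cL_\beta$. We have
\[
\frac d{ds}\ent_{\nu_\beta}(f_s)\le-4\,\cE(\sqrt{f_s}),\qquad \ent_{\nu_\beta}(f_0)\le Cn\beta.
\]
Hence $\int_0^t\cE(\sqrt{f_s})\,ds\le Cn\beta$.

For each box, let $\varphi=\nu_B^\xi(\sqrt{f_s})$. This is a function of $\xi$ with $\nu_\beta(\varphi^2)\le1$, and
\[
f_s\le2\varphi^2+2(\sqrt{f_s}-\varphi)^2.
\]
Multiply by $\widetilde H_B\le C|B|$, integrate against $\nu_\beta$, apply Lemma~\ref{lem:cut} and sum over the boxes. We obtain
\[
\mathbb E\sum_B\widetilde H_B(\sigma_s)\le2\sum_B\max_\xi\nu_B^\xi(\widetilde H_B)+C\ell^{2k}e^{C\beta\ell^{k-1}}\cE(\sqrt{f_s}).
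\]
For $c$ small we have $e^{C\beta\ell^{k-1}}\le\sqrt t$. The time average of the last term is then at most $Cn\beta^{4k+1}/\sqrt t\le Cn/\beta^2$. Together with \eqref{e:split} and \eqref{e:loc}, this proves (i).
\end{proof}

\begin{proof}[Proof of (ii)]
By Lemma~\ref{lem:ent} and Markov's inequality, with probability at least $1-\varepsilon$,
\[
\log Z_\Lambda(\beta_*)\le C_\varepsilon n^{1-1/(2k)}.
\]
By Lemma~\ref{lem:cut}, the relaxation time of $\cL_\beta$ is at most $T(\beta):=Cn\exp(C\beta n^{1-1/k})$.

At inverse temperature $\beta_*$ we have $\log(1/\min\nu_{\beta_*})\le Cn\beta_*$. So after time $Cn\beta_*T(\beta_*)$, from any start, the law of the chain is at least $\nu_{\beta_*}/2$. The chain is then in a ground state with probability at least $1/(2Z_\Lambda(\beta_*))$. Repeating this gives the bound on the hitting time.

For the isa we follow the idea of \cite{MSTW} to move only the hot replica. Write $\nu_i=\nu_{\beta_i}$, $T=T(\beta_2)$, $\pi^+=\nu_1\otimes\nu_2$ and $\pi^-=\nu_2\otimes\nu_1$. We have $\nu_1\le M\nu_2$, where $M=1$ if $\beta\le\beta_*$ and $M=Z_\Lambda(\beta_*)$ otherwise. Hence every function $f$ satisfies
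\[
\var_{\nu_1}(f)\le M\var_{\nu_2}(f),\qquad \nu_2\bigl((f-\nu_1(f))^2\bigr)\le(1+M)\var_{\nu_2}(f).
\]
Given $F(\sigma,\sigma')$, put $\bar F(\sigma)=\nu_1(F(\sigma,\cdot))$ and $F_0=(\nu_1\otimes\nu_1)(F)$. The two inequalities above and Jensen's inequality yield
\[
\pi^+\bigl((F-\bar F)^2\bigr)\le(1+M)T\,\cE_{\pi^+}(F),\qquad \nu_1\bigl((\bar F-F_0)^2\bigr)\le MT\,\cE_{\pi^-}(F).
\]
These bound $\pi^+((F-F_0)^2)$, and the same argument applies with the two replicas exchanged. Averaging, we get
\[
\var_\mu(F)\le\mu\bigl((F-F_0)^2\bigr)\le6MT\,\cE_\mu(F).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:graph} and Proposition~\ref{prop:diff}}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Choose $cn$ edges at mutual distance at least $2$, and take $a=1/5$. Call such an edge $\{u,v\}$ an $m$-cell if $E:=2J_{\{u,v\}}-a/m$ lies in $(8a,9a]$ and all other edges at $u$ or $v$ have $|J_e|\le a/(2m\mathsf d)$. In a cell, the energy change caused by flipping $u$ or $v$ has absolute value in $[E,E+2a/m]$. It is negative exactly when $\sigma_u\ne\sigma_v$.

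Almost surely the ground states are a single pair $\pm\sigma^*$, and $\sigma^*_u=\sigma^*_v$ in every cell. Let $\omega\in\{0,\frac12,1\}$ be the fraction of the two sites $u,v$ at which $\sigma$ differs from $\sigma^*$, and let $\phi=1-\omega/2$. Then $\cL_\infty\phi=0$, and $\phi$ has uniform mean $3/4$. By \eqref{e:gamma}, we have $\cL_\beta\phi\le Ce^{-\beta E}$ in all states. If $\omega=0$ and $\beta\le m/a$, we have $\cL_\beta\phi\le-ce^{-\beta E}$. As at the end of Section~\ref{s:one}, this gives \eqref{e:hot} and \eqref{e:cold}.

A chosen edge is an $m$-cell with barrier in a given bin with probability at least $cm^{1-2\mathsf d}$. So the proof of Lemma~\ref{lem:supply} applies with $\ell=\lfloor c_1nm^{1-2\mathsf d}\rfloor$ and $m=\lfloor c_2n_{\mathsf d}\rfloor$. As before, set $\phi_i\equiv1/2$ for the unassigned indices. Then $\prod_i\phi_i(\sigma^*)\ge2^{-\delta N/4}$. By Lemma~\ref{lem:many}, the chain visits $\sigma^*$ before time $e^m$ with probability at most $e^{-\delta N/3}$. The same argument applies to $-\sigma^*$.
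\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diff}]
Take $F=\sum_{j=1}^Kf(x^j)$, where $x^j$ is the position of replica $j$. This function has the same law under every $\pi^\varsigma$. Hence
\[
\var_\mu(F)\ge\var_{\nu^{\tau_1}}(f),\qquad \cE_\mu(F)\le K\sup_{\tau\le1}\nu^\tau(|\nabla f|^2).
\]

Let $\lambda_h^\tau\propto e^{-W_h/\tau}$, and let $\chi(y)=\max(-1,\min(1,4y))$. Uniformly in $h\in[0,1]$ and $\tau\le1$, elementary Laplace estimates give
\begin{equation}\label{e:1d}
\lambda_h^\tau\bigl(|y|\notin(\tfrac14,2]\bigr)\le Ce^{-c/\tau},\qquad \lambda^\tau_h(|y|)\le C.
\end{equation}
Pairing $y$ with $-y$ gives the identity
\begin{equation}\label{e:tanh}
\lambda_h^\tau(\chi)=\lambda_h^\tau\bigl(|\chi(y)|\tanh(h|y|/\tau)\bigr).
\end{equation}

Let $m=\vartheta\min(1/\tau_1,\sqrt n)$ with a small constant $\vartheta$, and then take $\tau_0$ small. Let $I$ be the set of integers in $[n/m,2n/m]$. Then $I\subset\{2,\dots,n\}$ and $|I|\ge\sqrt n$. Let $\psi:\mathbb R\to[0,1]$ be a Lipschitz function that vanishes below $1/2$ and equals $1$ above $3/4$. Define
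\[
f(x)=\chi(x_1)\,\psi(\bar\chi),\qquad \bar\chi=\frac1{|I|}\sum_{i\in I}\chi(x_i).
\]

We first bound the variance. Under $\nu^{\tau_1}$, \eqref{e:1d} and \eqref{e:tanh} show that $\chi(x_i)$ has mean at least $7/8$ for $i\in I$. By Hoeffding's inequality, $\psi(\bar\chi)=1$ with probability at least $1/2$. Since $1/n\le\tau_1$, the independent variable $\chi(x_1)$ takes each of the values $\pm1$ with probability at least $c$. Thus $\var_{\nu^{\tau_1}}(f)\ge c$.

For the gradient we have, almost everywhere,
\[
|\nabla f|^2\le C\,\one_{\{\bar\chi\ge1/2\}}\Bigl(\one_{\{|x_1|\le1/4\}}+\frac1{|I|}\sum_{i\in I}\one_{\{|x_i|\le1/4\}}\Bigr).
\]
If $\tau\ge C'/m$ with $C'$ large, then \eqref{e:tanh} shows that $\chi(x_i)$ has mean at most $1/4$ for $i\in I$. Hoeffding's inequality then gives $\nu^\tau(|\nabla f|^2)\le Ce^{-|I|/32}$. If $\tau\le C'/m$, then \eqref{e:1d} gives $\nu^\tau(|\nabla f|^2)\le Ce^{-cm}$. The proposition follows.
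\end{proof}

\end{document}
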